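\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\usepackage[margin=1.09in]{geometry}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Frac}{\operatorname{Frac}}
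\newcommand{\inv}{\mathrm{inv}}
\newcommand{\red}{\mathrm{red}}

\title{A Hilbert basis theorem for difference schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The general basis theorems of difference algebra concern radical ideals, and the extension to all well-mixed ideals that Hrushovski asked about is false. We prove a basis theorem that retains nilpotents. Call a difference ring $\omega$-increasing if $\sigma(a)$ is divisible by every power of $a$, for every element $a$. Over a Noetherian ring with an automorphism, every system of difference equations in finitely many unknowns has a finite subsystem that generates the same ideal in every $\omega$-increasing ring. Hence the kernels of homomorphisms to such rings satisfy the ascending chain condition. The radical kernels are exactly the radical well-mixed ideals, so the recent theorem of Li and Wang is the reduced case. We also show that every system over $\ZZ$ has one finite subsystem that defines the same scheme under all Frobenius specializations at once. Finally, we determine the optimal exponent in the inverse-transform bound of Li and Wang: it is the sum of the orders of the system in the unknowns.
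\end{abstract}
\maketitle

\section{Introduction}

Hilbert's basis theorem fails for difference ideals. Its classical substitute is the theorem of Ritt and Raudenbush \cite{RR}, which gives the ascending chain condition for perfect ideals and so controls solutions in difference fields. Hrushovski's theory of difference schemes \cite{Hrushovski} involves more than field-valued points. A difference scheme over $\ZZ$ yields an ordinary scheme for every prime power $q$, by reading $\sigma$ as $x\mapsto x^q$. These schemes are often not reduced, and their multiplicities enter his intersection theory.

Hrushovski based the theory on \emph{well-mixed} rings, in which $ab=0$ implies $a\sigma(b)=0$. This law holds in integral domains and for Frobenius endomorphisms. He asked whether well-mixed ideals satisfy the ascending chain condition, and Levin showed that they do not \cite{LevinACC}. Attention then turned to radical well-mixed ideals. Hrushovski had treated them in finite total dimension, Wang settled the monomial and binomial cases \cite{WangMonomial,WangBinomial}, and Wibmer proved a related finiteness theorem for Hopf algebras \cite{Wibmer}. Li and Wang have now established the chain condition for all radical well-mixed ideals over a difference field \cite{LiWang}. Their theorem says that the space of prime difference ideals is Noetherian. It does not address the scheme structure, which was the subject of the original question.

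We show that the scheme structure is Noetherian as well, once well-mixedness is replaced by the divisibility property of large Frobenius powers from which it comes. The name below is borrowed from the theory of valued difference fields \cite{Hrushovski,DorHrushovski}.

\begin{definition}\label{def:main}
A difference ring $(S,\sigma)$ is \emph{$\omega$-increasing} if
\[
 \sigma(a)\in a^mS\qquad\text{for all $a\in S$ and all $m\ge1$.}
\]
An ideal of a difference ring is \emph{$\omega$-mixed} if it is the kernel of a difference homomorphism to an $\omega$-increasing ring.
\end{definition}

Difference fields are $\omega$-increasing. So are the valuation rings studied in \cite{DorHrushovski}, and so are ultraproducts of arbitrary rings with Frobenius endomorphisms $x\mapsto x^q$, where $q\to\infty$. Every integral domain with an endomorphism, injective or not, embeds in an $\omega$-increasing ring (Proposition~\ref{prop:domain}). This gives the implications
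\[
 \text{perfect}\ \Longrightarrow\ \text{radical well-mixed}\ \Longrightarrow\ \text{$\omega$-mixed}\ \Longrightarrow\ \text{well-mixed}.
\]
There is no restriction on the multiplicities of $\omega$-mixed ideals. For instance, every ideal of an ordinary polynomial ring over $\mathbb Q$ is the contraction of one (Example~\ref{ex:ordinary}).

The main theorem is the following.

\begin{theorem}[Basis theorem with nilpotents]\label{thm:main}
Let $\Lambda$ be a Noetherian ring with an automorphism, and let $A$ be a finitely difference-generated $\Lambda$-algebra. Every subset $U\subseteq A$ has a finite subset $F$ such that
\[
 \phi(U)S=\phi(F)S
\]
for every $\omega$-increasing ring $S$ and every difference homomorphism $\phi:A\to S$.
\end{theorem}

\begin{corollary}\label{cor:acc}
The $\omega$-mixed ideals of $A$ satisfy the ascending chain condition.
\end{corollary}

Restricted to radical ideals over an inversive field, Corollary~\ref{cor:acc} is the theorem of Li and Wang. The case of a general field then follows from their descent argument (Corollary~\ref{cor:any-field}). It also follows that an $\omega$-mixed ideal has only finitely many associated primes, embedded ones included (Corollary~\ref{cor:ass}). One cannot replace divisibility by the corresponding condition on annihilators: the ideals $I$ for which $ab^m\in I$ implies $a\sigma(b)\in I$, for all $m$, still violate the chain condition (Example~\ref{ex:annihilator}).

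Our second theorem concerns the Frobenius specializations themselves. We write
\[
 \Lambda\{y_1,\ldots,y_n\}=\Lambda[y_{i,j}:1\le i\le n,\ j\ge0],\qquad \sigma(y_{i,j})=y_{i,j+1},
\]
for the difference polynomial ring. For a power $q>1$ of a prime $p$, define
\[
 \mu_q:\ZZ\{y_1,\ldots,y_n\}\longrightarrow\FF_p[y_1,\ldots,y_n],\qquad y_{i,j}\longmapsto y_i^{q^j},
\]
and let $U_q$ be the ideal generated by $\mu_q(U)$.

\begin{theorem}[Basis theorem uniform in Frobenius]\label{thm:frobenius}
Every subset $U\subseteq\ZZ\{y_1,\ldots,y_n\}$ has a finite subset $F$ such that $U_q=F_q$ for every prime power $q$.
\end{theorem}

For one value of $q$ this is Hilbert's theorem, and up to radicals it follows from the theorem of Ritt and Raudenbush. The content is that a single $F$ gives equality of ideals for all $q$. Thus every closed difference subscheme of affine space over $\ZZ$ has the same Frobenius fibers as a finitely presented one.

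Write $\CC(F)$ for the radical well-mixed closure of $F$ and $\PP(F)$ for its perfect closure. Li and Wang proved that $\PP(F)=\sigma^{-N}(\CC(F))$ for some $N$, where $\sigma^{-N}$ denotes inverse image. They left open the problem of bounding $N$ \cite[Theorem~1.3 and Remark~8.4]{LiWang}. The answer does not involve the degrees or the number of equations.

\begin{theorem}[Optimal inverse-transform bound]\label{thm:bound}
Let $\Lambda$ be a difference field, or a Noetherian ring with an automorphism. Suppose that $F\subseteq\Lambda\{y_1,\ldots,y_n\}$ involves only the variables $y_{i,j}$ with $j\le h_i$. Then
\[
 \PP(F)=\sigma^{-N}\bigl(\CC(F)\bigr)\qquad\text{for }N=h_1+\cdots+h_n.
\]
Over every difference field and for all $h_1,\ldots,h_n$, no smaller exponent works for all such $F$.
\end{theorem}

Three ideas are taken from \cite{LiWang}: lifting prime difference ideals by flat going-down, viewing a difference polynomial ring as an algebra of finite type over the image of $\sigma^N$, and generic finite generation. We do not use their basis theorem. The new difficulty lies in gluing. By induction, a system has a finite basis where an element $e$ is invertible, and also modulo any transform of $e$. For radical ideals these two facts combine at once. In general one needs a statement of Artin--Rees type, and an $\omega$-increasing ring may well contain nonzero torsion elements divisible by every transform of $e$. We avoid them by noting that $\sigma$ factors through $S_{\red}$. This replaces $S$ by a polynomial ring over a reduced ring, where the required torsion bound holds. For Theorem~\ref{thm:frobenius}, that bound comes instead from degree estimates that are polynomial in $q$.

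Section~\ref{sec:closures} introduces $\omega$-increasing rings and compares the closure operations. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:bound}, and two lemmas on freeness and torsion in Section~\ref{sec:generic}. Sections~\ref{sec:main} and~\ref{sec:frobenius} contain the proofs of the two basis theorems. Section~\ref{sec:consequences} draws consequences, and Section~\ref{sec:examples} gives examples and states what remains open.

\section{\texorpdfstring{$\omega$}{omega}-increasing rings and closures}\label{sec:closures}

Rings are commutative and unital, and the zero ring is allowed. A difference ring is a ring with an endomorphism $\sigma$, which need not be injective. It is \emph{inversive} if $\sigma$ is bijective. An ideal $I$ is a \emph{difference ideal} if $\sigma(I)\subseteq I$, and a difference ideal is \emph{reflexive} if $\sigma^{-1}(I)=I$. An ideal is \emph{well-mixed} if $ab\in I$ implies $a\sigma(b)\in I$; taking $a=1$ shows that it is then a difference ideal. An ideal is \emph{perfect} if it is radical, well-mixed and reflexive. This agrees with the classical definition \cite[Lemma~2.2]{LiWang}. A \emph{prime difference ideal} is a difference ideal that is prime, and it need not be reflexive. Such an ideal is radical and well-mixed. All these properties pass to inverse images under difference homomorphisms.

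We use two known results. The first is \cite[Lemma~2.10]{Hrushovski}; see also \cite[Lemma~2.5]{LiWang}.

\begin{lemma}[Prime representation]\label{lem:primes}
In any difference ring, $\CC(U)$ is the intersection of the prime difference ideals that contain $U$.
\end{lemma}

The second is the theorem of Ritt and Raudenbush over a coefficient ring; see \cite[Chapter~3]{Cohn} and \cite[Section~2.5]{LevinBook}.

\begin{theorem}[Ritt--Raudenbush]\label{thm:RR}
Let $\Lambda$ be a Noetherian ring with an automorphism. The perfect ideals of $\Lambda\{y_1,\ldots,y_n\}$ satisfy the ascending chain condition, and each is a finite intersection of reflexive prime difference ideals.
\end{theorem}

In particular, every subset $U$ of this ring has a finite subset $F$ with $\PP(F)=\PP(U)$.

\begin{lemma}[Basic properties]\label{lem:basic}
Let $S$ be an $\omega$-increasing ring.
\begin{enumerate}
\item Every ideal $J$ of $S$ is well-mixed and satisfies $\sigma(\sqrt J)\subseteq J$.
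\item Every quotient of $S$ is $\omega$-increasing, and so is every product of $\omega$-increasing rings.
\item Let $\pi:S\to S_{\red}$ be the quotient by the nilradical. There is a ring homomorphism $\rho:S_{\red}\to S$ with $\rho\pi=\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $a\sigma(b)$ is a multiple of $ab$, and $\sigma(a)$ is a multiple of each $a^m$. This proves (1). In particular, every ideal is a difference ideal, and (2) follows from the definition. For (3), apply (1) to $J=0$.
\end{proof}

\begin{example}\label{ex:basic}
The following difference rings are $\omega$-increasing.
\begin{enumerate}
\item The valuation ring of a valued difference field such that $v(a)\ge0$ implies $v(\sigma a)\ge m\,v(a)$ for all $m\ge1$.
\item The ring $\prod_iS_i/\bigoplus_iS_i$, where $S_1,S_2,\ldots$ are rings of prime characteristic with Frobenius endomorphisms $x\mapsto x^{q_i}$ and $q_i\to\infty$. The nonprincipal ultraproducts of the $S_i$ are quotients of it.
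\item A local ring with an endomorphism that kills the maximal ideal.
\end{enumerate}
\end{example}

\begin{proposition}[Embedding of domains]\label{prop:domain}
Every integral domain with an endomorphism is a difference subring of an $\omega$-increasing domain.
\end{proposition}
\begin{proof}
Let $(A,\sigma)$ be the domain, $E$ its fraction field, and $\mathfrak p=\ker\sigma$, which is prime. Then $\sigma$ extends to a homomorphism $\tau:A_{\mathfrak p}\to E$ whose kernel is the maximal ideal. Define subrings of $E$ by
\[
 S_0=E,\qquad S_{k+1}=\{a\in A_{\mathfrak p}:\tau(a)\in S_k\},\qquad S=\bigcap_{k\ge0}S_k.
\]
Then $A\subseteq S\subseteq A_{\mathfrak p}$ and $\tau(S)\subseteq S$.

Fix $m\ge1$. For $a\in S$, put $u(a)=\tau(a)/a^m$ if $\tau(a)\ne0$, and $u(a)=0$ otherwise. In both cases $\tau(a)=a^mu(a)$. If $\tau(a)\neq0$, then $a$ is a unit of $A_{\mathfrak p}$. Hence, for every $a\in S$,
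\[
 u(a)\in A_{\mathfrak p}\qquad\text{and}\qquad \tau(u(a))=u(\tau(a)).
\]
So $u(S)\subseteq S_k$ implies $u(S)\subseteq S_{k+1}$. By induction $u(S)\subseteq S$, and $(S,\tau)$ is $\omega$-increasing.
\end{proof}

By Lemma~\ref{lem:basic}(2), any intersection of $\omega$-mixed ideals is $\omega$-mixed. We write $\WW(U)$ for the smallest $\omega$-mixed ideal containing $U$.

\begin{corollary}[Comparison of closures]\label{cor:closures}
Every $\omega$-mixed ideal is well-mixed, and every radical well-mixed ideal is $\omega$-mixed. For every subset $U$ of a difference ring,
\[
 \sigma\bigl(\CC(U)\bigr)\subseteq\WW(U)\subseteq\CC(U)=\sqrt{\WW(U)}.
\]
\end{corollary}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:basic}(1), and the second from Proposition~\ref{prop:domain} and Lemma~\ref{lem:primes}. Hence $\WW(U)\subseteq\CC(U)$. Write $\WW(U)=\ker\phi$ with $\phi$ a homomorphism to an $\omega$-increasing ring. Then $\sqrt{\WW(U)}$ is the inverse image of the nilradical. It is therefore radical and well-mixed, so it equals $\CC(U)$, and $\sigma$ maps it into $\ker\phi$.
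\end{proof}

\section{The optimal inverse-transform bound}\label{sec:bound}

The going-down step in the next proof is that of \cite[Lemma~3.1]{LiWang}. A dimension count places us over the generic point of a truncation, where flatness is automatic. This replaces their Noetherian induction and gives the bound.

\begin{proposition}[A reflexive prime within $N$ steps]\label{prop:reflexive}
Let $K$ be an inversive difference field and $R=K\{y_1,\ldots,y_n\}$. Let $F\subseteq R$ involve only the $y_{i,j}$ with $j\le h_i$, and put $N=h_1+\cdots+h_n$. For every prime difference ideal $Q\supseteq F$ there is a reflexive prime difference ideal $P$ with
\[
 F\subseteq P\subseteq\sigma^{-N}(Q).
\]
\end{proposition}
\begin{proof}
Put
\begin{align*}
 A&=K[y_{i,j}:0\le j\le h_i],& A^-&=K[y_{i,j}:0\le j<h_i],\\
 R^+&=K[y_{i,j}:j\ge1],& A^+&=K[y_{i,j}:1\le j\le h_i].
\end{align*}
Then $R=R^+\otimes_{A^+}A$, and $\sigma$ gives isomorphisms $R\to R^+$ and $A^-\to A^+$.

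The primes $\sigma^{-k}(Q)\cap A^-$, for $k=0,\ldots,N+1$, form an ascending chain in a ring of Krull dimension $N$. Hence the terms with indices $k$ and $k+1$ agree for some $k\le N$. Put $Q'=\sigma^{-k}(Q)$ and $\mathfrak p=Q'\cap A$. Then $Q'$ is a prime difference ideal, $Q'\subseteq\sigma^{-N}(Q)$, and $F\subseteq\mathfrak p$. Applying $\sigma$ to the equality $Q'\cap A^-=\sigma^{-1}(Q')\cap A^-$ gives
\begin{equation}\label{eq:kernel}
 \sigma(\mathfrak p\cap A^-)=\mathfrak p\cap A^+.
\end{equation}
Call this prime $\mathfrak q$, and let $\kappa=\Frac(A^+/\mathfrak q)$.

The intersection of a chain of prime difference ideals is again one. So by Zorn's lemma there is a prime difference ideal $P$ that is minimal subject to $\mathfrak p\subseteq P\subseteq Q'$. It satisfies $P\cap A=\mathfrak p$. We show that $P$ is reflexive.

The ideals $\sigma(P)\subseteq P\cap R^+$ are primes of $R^+$. By \eqref{eq:kernel}, both meet $A^+$ in $\mathfrak q$. They therefore correspond to primes of $T=R^+\otimes_{A^+}\kappa$. Likewise, $P$ corresponds to a prime of
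\[
 T'=(R/\mathfrak pR)\otimes_{A^+}\kappa\;\cong\;T\otimes_\kappa\bigl((A/\mathfrak p)\otimes_{A^+}\kappa\bigr),
\]
which lies over the prime of $T$ given by $P\cap R^+$. Since $\kappa$ is a field, $T'$ is flat over $T$. Going-down \cite[Lemma~10.11]{Eisenbud} yields a prime $P_1$ of $R$ with
\[
 \mathfrak p\subseteq P_1\subseteq P,\qquad P_1\cap R^+=\sigma(P).
\]
Then $\sigma(P_1)\subseteq\sigma(P)\subseteq P_1$, so $P_1$ is a difference ideal. By minimality, $P_1=P$. Thus $P\cap R^+=\sigma(P)$, which says that $\sigma^{-1}(P)=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The inclusion $\sigma^{-N}(\CC(F))\subseteq\PP(F)$ holds because $\PP(F)$ is reflexive and contains $\CC(F)$. For the converse, by Lemma~\ref{lem:primes} it suffices to show that $\PP(F)\subseteq\sigma^{-N}(Q)$ for every prime difference ideal $Q\supseteq F$.

We claim that there are an inversive field $K$ and a difference homomorphism $\Lambda\to K$ such that $Q$ is the inverse image of a prime difference ideal $\widetilde Q$ of $K\{y_1,\ldots,y_n\}$. If $\Lambda$ is a difference field, take its inversive closure; the existence of $\widetilde Q$ is then \cite[Proposition~7.1]{LiWang}. If $\Lambda$ is Noetherian with an automorphism, put $\mathfrak l=Q\cap\Lambda$. The ascending chain $\sigma^{-k}(\mathfrak l)$ stabilizes, which forces $\sigma(\mathfrak l)=\mathfrak l$. So $K=\Frac(\Lambda/\mathfrak l)$ is inversive, and we take $\widetilde Q$ to be the ideal generated by the image of $Q$.

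By Proposition~\ref{prop:reflexive}, some reflexive prime difference ideal inside $\sigma^{-N}(\widetilde Q)$ contains the image of $F$. Its inverse image is a perfect ideal between $F$ and $\sigma^{-N}(Q)$, as required.

For optimality, let $\Lambda$ be a difference field, let $N\ge1$, and take
\[
 F=\{y_{1,h_1}-y_{2,0},\ \ldots,\ y_{n-1,h_{n-1}}-y_{n,0},\ y_{n,h_n}\}.
\]
The quotient by the difference ideal $[F]$ generated by $F$ is the polynomial ring $\Lambda[y_{1,0},\ldots,y_{1,N-1}]$, in which $y_{1,N}=0$. Hence $[F]$ is prime and equals $\CC(F)$. We have $y_{1,0}\in\PP(F)$, but $\sigma^{N-1}(y_{1,0})\notin\CC(F)$.
\end{proof}

\section{Generic freeness and torsion}\label{sec:generic}

From now on, $X$ and $Y$ denote finite sets of ordinary indeterminates, on which $\sigma$ does not act. The first lemma is the usual Gr\"obner basis argument, as in \cite[Lemma~5.3]{LiWang}, with freeness added to the conclusion.

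\begin{lemma}[Generic presentation]\label{lem:generic}
Let $B$ be a nonzero reduced ring with finitely many minimal primes, and let $U\subseteq B[X]$. There are a nonzero $e\in B$ and a finite $G\subseteq U$ such that $G$ and $U$ generate the same ideal of $B[e^{-1}][X]$, and the quotient by this ideal is a free $B[e^{-1}]$-module.
\end{lemma}
\begin{proof}
Choose $e_0$ that lies in all minimal primes of $B$ except one, and not in that one. Then $B[e_0^{-1}]$ is a domain; let $k$ be its fraction field. Choose a finite $G\subseteq U$ generating $Uk[X]$, and a monic Gr\"obner basis $g_1,\ldots,g_s$ of this ideal. Clearing denominators, we find a multiple $e$ of $e_0$, nonzero in $k$, such that every $g_i$ lies in $GB[e^{-1}][X]$.

Division by the monic polynomials $g_i$ shows that every element of $B[e^{-1}][X]$ is congruent, modulo $(g_1,\ldots,g_s)$, to a $B[e^{-1}]$-linear combination of standard monomials. Such a combination lies in $Uk[X]$ only if it is zero. Hence the $g_i$, the set $G$ and the set $U$ all generate the same ideal, and the standard monomials form a basis of the quotient.
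\end{proof}

The second lemma is our substitute for the Artin--Rees lemma.

\begin{lemma}[Torsion bound]\label{lem:torsion}
Let $S$ be a reduced $\omega$-increasing ring, let $e\in S$, and let $D$ be an $S$-module such that $D[e^{-1}]$ is free over $S[e^{-1}]$. Then
\[
 \sigma^2(e)D\ \cap\ \ker\bigl(D\to D[e^{-1}]\bigr)=0.
\]
\end{lemma}
\begin{proof}
Write $a=\sigma^2(e)=\sigma(e)^2u$ with $u\in S$, and put $c=\sigma(e)u$. Then
\[
 a=\sigma(e)c,\qquad c^2=au.
\]
Suppose that $r\in D$ and that $ar$ vanishes in $D[e^{-1}]$. Then so does $c^2r$. In the reduced ring $S[e^{-1}]$, the equation $c^2s=0$ implies $cs=0$. Applying this to the coordinates of $r$ in a basis shows that $cr$ vanishes in $D[e^{-1}]$. Thus $e^mcr=0$ in $D$ for some $m\ge1$. Since $e^m$ divides $\sigma(e)$, we get $ar=\sigma(e)cr=0$.
\end{proof}

\section{The basis theorem over \texorpdfstring{$\omega$}{omega}-increasing rings}\label{sec:main}

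In this section, $\Lambda$ is a Noetherian ring with an automorphism and $R=\Lambda\{y_1,\ldots,y_n\}$. The induction requires a statement about polynomial rings over $R$.

\begin{definition}
A ring homomorphism $\phi:R\to S$ is \emph{Noetherian} if, for every finite set $X$ and every $U\subseteq R[X]$, the image of $U$ generates a finitely generated ideal of $S[X]$.
\end{definition}

That ideal is then generated by the image of a finite subset of $U$. We do not require the homomorphisms below to be $\Lambda$-linear for any given structure on $S$.

\begin{lemma}[Passage to a reduced target]\label{lem:reduce}
Let $S$ be $\omega$-increasing, let $\phi:R\to S$ be a difference homomorphism, and put $P=\PP(\ker\phi)$. There is a difference homomorphism $\psi:R\to S_{\red}$ with kernel $P$ such that $\phi$ is Noetherian if $\psi$ is.
\end{lemma}
\begin{proof}
Choose a finite $F\subseteq\ker\phi$ with $\PP(F)=P$. Theorem~\ref{thm:bound} gives $N$ with $\sigma^N(P)\subseteq\CC(F)$. With $\pi$ and $\rho$ as in Lemma~\ref{lem:basic}(3), define
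\[
 \psi=\pi\circ\phi\circ\sigma^N:R\longrightarrow S_{\red}.
\]
This map commutes with $\sigma$. The kernel of $\pi\phi$ is radical and well-mixed and contains $F$, so it contains $\CC(F)$. Hence $\psi(P)=0$. Conversely, if $\psi(f)=0$, then a power of $\sigma^N(f)$ lies in $\ker\phi\subseteq P$, and so $f\in P$. Thus $\ker\psi=P$. Moreover,
\begin{equation}\label{eq:factor}
 \rho\circ\psi=\phi\circ\sigma^{N+1}.
\end{equation}

Let $Y=\{Y_{i,j}:1\le i\le n,\ 0\le j\le N\}$ be new indeterminates. Extend $\sigma^{N+1}$ and $\rho$ to ring homomorphisms
\[
 \theta:R[Y]\to R,\quad Y_{i,j}\mapsto y_{i,j},
 \qquad\qquad
 \rho':S_{\red}[Y]\to S,\quad Y_{i,j}\mapsto\phi(y_{i,j}).
\]
Since $\sigma$ is bijective on $\Lambda$, the map $\sigma^{N+1}$ sends $R$ isomorphically onto $\Lambda[y_{i,j}:j>N]$. Hence $\theta$ is an isomorphism. By \eqref{eq:factor}, $\phi\circ\theta=\rho'\circ\psi$, where $\psi$ acts on the coefficients of $R[Y]$. The same identity holds after adjoining further indeterminates $X$.

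Suppose that $\psi$ is Noetherian, and let $U\subseteq R[X]$. The set $\psi(\theta^{-1}(U))$ generates a finitely generated ideal of $S_{\red}[Y,X]$. Its image under $\rho'$ is $\phi(U)$, which therefore generates a finitely generated ideal of $S[X]$.
\end{proof}

\begin{theorem}[Finite presentation]\label{thm:relative}
Every difference homomorphism from $R$ to an $\omega$-increasing ring is Noetherian. Equivalently, along such a homomorphism $R\to S$, every $R$-algebra of finite type becomes a finitely presented $S$-algebra.
\end{theorem}
\begin{proof}
Suppose not. By Theorem~\ref{thm:RR}, choose a counterexample $\phi:R\to S$ for which $P=\PP(\ker\phi)$ is maximal. By Lemma~\ref{lem:reduce}, we may assume that $S$ is reduced and $\ker\phi=P$. Clearly $S\neq0$. Regard $B=R/P$ as a difference subring of $S$. It is reduced, it has finitely many minimal primes by Theorem~\ref{thm:RR}, and $\sigma$ is injective on it.

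Let $U\subseteq B[X]$. We show that $US[X]$ is finitely generated, which contradicts the choice of $\phi$. Take $e\in B$ and $G\subseteq U$ from Lemma~\ref{lem:generic}, and put
\[
 D=S[X]/GS[X]=S\otimes_B\bigl(B[X]/GB[X]\bigr).
\]
Then $D[e^{-1}]$ is free over $S[e^{-1}]$, and every element of $U$ vanishes in $D[e^{-1}]$.

Put $a=\sigma^2(e)$, a nonzero element of $B$. The ring $S/aS$ is $\omega$-increasing, and the kernel of $R\to S/aS$ strictly contains $P$. By maximality, this homomorphism is Noetherian. So there is a finite $H\subseteq U$ with
\[
 U\subseteq HS[X]+aS[X].
\]
Let $f\in U$, and write $f=h+ar$ with $h\in HS[X]$ and $r\in S[X]$. Both $f$ and $h$ vanish in $D[e^{-1}]$, hence so does $ar$. By Lemma~\ref{lem:torsion}, $ar$ vanishes in $D$. This means that $ar\in GS[X]$. Therefore $US[X]$ is generated by the finite set $G\cup H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
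Since $A$ is a quotient of some $R=\Lambda\{y_1,\ldots,y_n\}$, we may assume that $A=R$. Suppose that for each finite $F\subseteq U$ there is a difference homomorphism $\phi_F:R\to S_F$, with $S_F$ $\omega$-increasing, such that $\phi_F(U)S_F\ne\phi_F(F)S_F$. The product $S=\prod_FS_F$ is $\omega$-increasing. Apply Theorem~\ref{thm:relative} to $\phi=(\phi_F)_F$ with $X=\varnothing$. We obtain a finite $F_0\subseteq U$ with $\phi(U)S=\phi(F_0)S$. Projecting to $S_{F_0}$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acc}]
Let $I_0\subseteq I_1\subseteq\cdots$ be $\omega$-mixed ideals with union $U$, and choose $F\subseteq U$ as in Theorem~\ref{thm:main}. Then $F\subseteq I_k$ for some $k$. Write $I_k=\ker\phi$, where the target of $\phi$ is $\omega$-increasing. Since $\phi(F)=0$, also $\phi(U)=0$. Hence $U=I_k$.
\end{proof}

\begin{remark}\label{rem:localization}
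Theorem~\ref{thm:main} and Corollary~\ref{cor:acc} extend to any difference ring that is a localization of $A$, because each of its elements is a unit times the image of an element of $A$. In particular, they hold for finitely difference-generated algebras over a difference field that is finitely generated, as a difference field, over an inversive one. An example of such a field is $\mathbb C(z)$ with $\sigma(z)=z^2$.
\end{remark}

\section{The basis theorem for Frobenius specializations}\label{sec:frobenius}

Theorem~\ref{thm:frobenius} is not a formal consequence of Theorem~\ref{thm:main}. Applied to Example~\ref{ex:basic}(2), the latter gives only that each $f\in U$ satisfies $\mu_q(f)\in F_q$ for $q$ beyond a threshold depending on $f$. We run the induction again, with the following estimates in place of Theorem~\ref{thm:bound} and Lemma~\ref{lem:torsion}. We may assume that $n\ge1$.

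\begin{lemma}[Polynomial bounds]\label{lem:effective}
Put $c=2^{n+2}+1$. Let $k$ be a field, let $d\ge2$, and let $J\subseteq k[y_1,\ldots,y_n]$ be an ideal generated by polynomials of degree at most $d$.
\begin{enumerate}
\item If $g\in\sqrt J$, then $g^{d^c}\in J$.
\item If $\deg e\le d$, then $(J:e^\infty)=(J:e^{d^c})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Koll\'ar's effective Nullstellensatz \cite[Corollary~1.7]{Kollar} gives $g^s\in J$ with $s\le\max(3,d)^n$, whatever the degree of $g$. This proves (1).

For (2), introduce variables $w$ and $z$. Homogenize, with respect to $w$, the given generators of $J$ and the polynomial $z-e$. Let $\widetilde J\subseteq k[y_1,\ldots,y_n,w,z]$ be the ideal they generate. By Dub\'e's bound \cite{Dube}, every reduced Gr\"obner basis of $\widetilde J$ has degrees at most
\[
 2(d^2/2+d)^{2^{n+1}}\le d^c.
\]
Use the graded reverse lexicographic order in which $z$ is the last variable. Then $(\widetilde J:z^\infty)$ is generated by the elements of this basis, each divided by the highest power of $z$ that divides it \cite[Lemma~12.1]{Sturmfels}. So $z^{d^c}$ kills the $z$-power torsion of the ring $C=k[y_1,\ldots,y_n,w,z]/\widetilde J$. The same then holds in
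\[
 C[w^{-1}]\cong\bigl(k[y_1,\ldots,y_n]/J\bigr)[w,w^{-1}].
\]
Under this isomorphism $z$ corresponds to $we$, and (2) follows.
\end{proof}

Let $R=\ZZ\{y_1,\ldots,y_n\}$. For $f\in R$ we have
\begin{equation}\label{eq:mu}
 \mu_q(\sigma f)=\mu_q(f)^q.
\end{equation}
If $f$ has degree $d$ and order $h$, then $\deg\mu_q(f)\le dq^h\le q^{d+h}$. Thus, for a fixed finite set of difference polynomials, the exponent in Lemma~\ref{lem:effective} can be taken to be $q^M$, with $M$ independent of $q$.

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
Suppose the theorem fails. By Theorem~\ref{thm:RR}, choose a counterexample $U$ for which $P=\PP(U)$ is maximal, and a finite $F\subseteq U$ with $\PP(F)=P$. By \eqref{eq:mu}, the ideal $\mu_q^{-1}(\sqrt{F_q})$ is perfect, so it contains $P$. By Lemma~\ref{lem:effective}(1) and \eqref{eq:mu}, there is $N$ such that
\begin{equation}\label{eq:frob-null}
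 \mu_q\bigl(\sigma^N(P)\bigr)\subseteq F_q\qquad\text{for all }q.
\end{equation}
If $P=R$, then every $F_q$ is the unit ideal and $U$ is not a counterexample. So $B=R/P$ is nonzero.

The ring $R$ is a polynomial ring over $\sigma^N(R)$ in the finitely many variables $y_{i,j}$ with $j<N$. Hence $R/\sigma^N(P)R$ is a polynomial ring in finitely many variables over $\sigma^N(R)/\sigma^N(P)\cong B$. Apply Lemma~\ref{lem:generic} to the image of $U$ in it. We obtain a finite $G\subseteq U$ and an element $e\in\sigma^N(R\setminus P)$ such that each $f\in U$ satisfies
\[
 e^mf\in GR+\sigma^N(P)R\qquad\text{for some }m.
\]
Since $P$ is reflexive, no transform of $e$ lies in $P$. Put $E=F\cup G$ and $T_q=(E_q:\mu_q(e)^\infty)$. By \eqref{eq:frob-null},
\begin{equation}\label{eq:frob-generic}
 U_q\subseteq T_q\qquad\text{for all }q.
\end{equation}
By Lemma~\ref{lem:effective}(2) and \eqref{eq:mu}, there is $M$ such that $a=\sigma^M(e)$ satisfies
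\begin{equation}\label{eq:frob-torsion}
 \mu_q(a)\,T_q\subseteq E_q\qquad\text{for all }q.
\end{equation}

As $a\notin P$, maximality shows that the theorem holds for $U\cup\{a\}$. So there is a finite $H\subseteq U$ with $U_q\subseteq H_q+(\mu_q(a))$ for all $q$. Fix $q$ and $g\in U_q$, and write $g=h+\mu_q(a)r$ with $h\in H_q$. By \eqref{eq:frob-generic}, $\mu_q(a)r\in T_q$. Since $\mu_q(a)$ is a power of $\mu_q(e)$, it follows that $r\in T_q$. Now \eqref{eq:frob-torsion} gives $\mu_q(a)r\in E_q$. Hence $U_q=(E\cup H)_q$ for every $q$, a contradiction.
\end{proof}

\section{Consequences}\label{sec:consequences}

Let $A$ be as in Theorem~\ref{thm:main}. An \emph{associated prime} of an ideal $I$ is a prime ideal of the form $(I:a)$ with $a\in A$. For radical ideals, the next result amounts to the finiteness of the set of minimal primes considered in \cite{Wibmer,LiWang}.

\begin{corollary}[Finiteness of associated primes]\label{cor:ass}
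An $\omega$-mixed ideal $I$ of $A$ has finitely many associated primes. They are difference ideals, and their union is the set of zero divisors modulo $I$.
\end{corollary}
\begin{proof}
Passing to $A/I$, we may assume that $I=0$ and $A\subseteq S$ with $S$ $\omega$-increasing. The ideal $\Ann_A(a)$ is the kernel of $A\to S/\Ann_S(a)$, so it is $\omega$-mixed. By Corollary~\ref{cor:acc}, the annihilator of any nonzero element lies in a maximal such annihilator, and the latter is prime. It remains to prove finiteness.

Let $\mathcal F$ be an infinite set of associated primes, and write each as $\mathfrak p=\Ann_A(a_{\mathfrak p})$. By Theorem~\ref{thm:main}, there are $\mathfrak p_1,\ldots,\mathfrak p_k\in\mathcal F$ such that every $a_{\mathfrak p}$ lies in $a_{\mathfrak p_1}S+\cdots+a_{\mathfrak p_k}S$. Then every $\mathfrak p\in\mathcal F$ contains the product $\mathfrak p_1\cdots\mathfrak p_k$, and hence contains some $\mathfrak p_i$. So one member of $\mathcal F$ is strictly contained in infinitely many others. Repeating the argument with those members produces an infinite strictly ascending chain of $\omega$-mixed ideals. This contradicts Corollary~\ref{cor:acc}.
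\end{proof}

The values of a valuation on a Noetherian subring of its valuation ring form a well-ordered set. The same now holds for finitely generated difference rings.

\begin{corollary}[Value semigroups]\label{cor:values}
Let $v$ be a valuation as in Example~\ref{ex:basic}(1), and suppose that $A$ is a difference subring of its valuation ring $\mathcal O$. Then $v(A\setminus\{0\})$ is well ordered.
\end{corollary}
\begin{proof}
For nonempty $U\subseteq A\setminus\{0\}$, the ideal $U\mathcal O$ is generated by a finite subset of $U$. So $v$ attains a minimum on $U$.
\end{proof}

Finally, we recover \cite[Theorem~1.1]{LiWang} in full.

\begin{corollary}[Arbitrary coefficient fields]\label{cor:any-field}
Let $K$ be any difference field, with inversive closure $K^{\inv}$. Put $R=K\{y_1,\ldots,y_n\}$ and $R'=K^{\inv}\{y_1,\ldots,y_n\}$. The contractions to $R$ of the $\omega$-mixed ideals of $R'$ satisfy the ascending chain condition. They include all radical well-mixed ideals of $R$.
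\end{corollary}
\begin{proof}
Such a contraction $I$ satisfies $I=\WW(I)\cap R$, where the closure is formed in $R'$. So the first assertion follows from Corollary~\ref{cor:acc} for $R'$. Every prime difference ideal of $R$ is the contraction of one of $R'$ \cite[Proposition~7.1]{LiWang}. The second assertion now follows from Lemma~\ref{lem:primes} and Corollary~\ref{cor:closures}.
\end{proof}

\section{Examples and final remarks}\label{sec:examples}

The first example shows that $\omega$-mixed ideals retain all ordinary multiplicities.

\begin{example}\label{ex:ordinary}
Let $K$ be a field of characteristic zero with $\sigma=\mathrm{id}$. Put $R=K\{y_1,\ldots,y_n\}$ and $R_0=K[y_{1,0},\ldots,y_{n,0}]$. For every ideal $J$ of $R_0$,
\[
 \WW(J)\cap R_0=J,\qquad\text{whereas}\qquad\CC(J)\cap R_0=\sqrt J.
\]
Indeed, let $\mathfrak m\supseteq J$ be a maximal ideal of $R_0$ and let $k\ge1$. The Artinian local ring $S=R_0/(J+\mathfrak m^k)$ has a coefficient field containing $K$. The projection onto that field makes $S$ an $\omega$-increasing ring, by Example~\ref{ex:basic}(3). The map $R_0\to S$ extends to a difference homomorphism $R\to S$, so $\WW(J)\cap R_0\subseteq J+\mathfrak m^k$. By Krull's intersection theorem, these ideals intersect in $J$. This proves the first equality, and the second follows from Corollary~\ref{cor:closures}.
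\end{example}

The second example shows why Definition~\ref{def:main} refers to a larger ring. It is also a short counterexample to the chain condition for well-mixed ideals, different from that of \cite{LevinACC}.

\begin{example}\label{ex:annihilator}
Every $\omega$-mixed ideal $I$ satisfies
\begin{equation}\label{eq:annihilator}
 ab^m\in I\quad\Longrightarrow\quad a\sigma(b)\in I\qquad(m\ge1).
\end{equation}
We show that the ideals satisfying \eqref{eq:annihilator} do not have the chain condition. Let $K$ be a difference field and $R=K\{x,y\}$, and write $x_j=\sigma^j(x)$ and $y_j=\sigma^j(y)$. Let $\mathfrak m$ be generated by all the $x_j$ and $y_j$. Let $\mathfrak p$ be the prime ideal generated by the minors $\Delta_{ij}=x_iy_j-x_jy_i$ with $0\le i<j$. For a set $E$ of positive integers, put
\[
 J_E=\mathfrak m\mathfrak p+(\Delta_{ij}:1\le i<j)+(\Delta_{0j}:j\in E).
\]
Comparing the parts of degree two shows that distinct sets $E$ give distinct ideals.

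Suppose that $ab^m\in J_E$. If $b\in\mathfrak p$, then $\sigma(b)\in J_E$. Otherwise $a\in\mathfrak p$, since $J_E\subseteq\mathfrak p$. If moreover $b\in\mathfrak m$, then $a\sigma(b)\in\mathfrak m\mathfrak p$. If $b\notin\mathfrak m$, then $ab^m$ is congruent modulo $\mathfrak m\mathfrak p$ to a nonzero scalar multiple of $a$, so $a\in J_E$. Thus every $J_E$ satisfies \eqref{eq:annihilator}, and the $J_E$ contain infinite strictly ascending chains.

In an $\omega$-increasing ring these chains collapse. Write $x_1=xu$ and $y_1=yv$ there. Then $\Delta_{01}=xy(v-u)$ and
\[
 \Delta_{0j}=xy\bigl(v\,\sigma(v)\cdots\sigma^{j-1}(v)-u\,\sigma(u)\cdots\sigma^{j-1}(u)\bigr).
\]
The ideal generated by $v-u$ is a difference ideal, so it contains the factor in parentheses. Hence $\Delta_{01}$ divides every $\Delta_{0j}$, and $\WW(\Delta_{01})=\mathfrak p$.
\end{example}

\begin{remark}
Several questions are not settled here. Theorem~\ref{thm:main} is proved over inversive Noetherian rings and in the setting of Remark~\ref{rem:localization}. Over an arbitrary difference field $K$, we obtain it only for $\omega$-increasing $K^{\inv}$-algebras. We give no bound on the finite subsystems in Theorems~\ref{thm:main} and~\ref{thm:frobenius}, and we treat only one endomorphism. We also do not know whether Theorem~\ref{thm:main} holds for the larger class of rings in which $\sigma(a)\in aS$ for all $a$, that is, the rings in which every ideal is well-mixed. The last computation in Example~\ref{ex:annihilator} uses only this weaker property, but Lemmas~\ref{lem:torsion} and~\ref{lem:reduce} use divisibility by all powers.
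\end{remark}

\end{document}
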